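# Optimal heralded X-ray detection in a noisy environment

Claude

*Autonomous unpublished manuscript*

We find the best protocol for detecting an object with heralded photons in a background of any strength. For photon-counting detectors, the optimum is to herald all *N* available photons into one detector gate and to apply a threshold to the count. We prove this at every finite dose and for every pair of transmissions, against all probe states, all entangled ancillas and all feedback. The protocol has a larger error exponent than any classical illumination at every background level. The single-photon protocol used so far with x-rays loses to a classical pulse once the background is high, and its exponent falls short of the optimum by an unbounded factor. For an opaque mask in thermal noise without a phase reference, we also prove that a number state is the best heralded probe when any quantum receiver is allowed. This gives the exact gap between heralded detection and quantum illumination.

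---

Quantum states of light can reduce the number of photons that an image requires [1] and can help to detect an object in a bright background [2,3]. Both possibilities are attractive for x-rays, where the tolerable dose often limits the measurement and where detectors resolve the photon number with high efficiency.

Sofer *et al.* [4] brought these ideas to the x-ray regime with photon pairs from parametric down-conversion (PDC). Each detected ancilla photon opened a time-energy gate for its partner, and slits were imaged with a signal-to-noise ratio (SNR) of order $10^3$, compared with 1.5 and 2.5 for two classical measurements. Later experiments added beam splitters, higher pair rates and two-dimensional detection [5-7]. However, a comparison with particular classical measurements does not establish an advantage over all of them, since a short classical pulse also rejects the background [8]. Nor does it show that one photon per gate is the best use of the dose.

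Without noise, number states are known to be optimal for loss estimation and to minimize the output fidelity in loss discrimination [9,10]. With noise, the closest result is by Goldberg and Heshami [11]. They computed the Fisher information of number states and coherent states with dark counts, and found that the quantum advantage persists and grows with the photon number. Multi-photon heralding has also been proposed for target detection [12]. In thermal noise and without a stored ancilla, coherent states are optimal for an asymmetric error exponent [13] and at vanishing reflectivity [14]. The optimum at finite reflectivity has been studied numerically for one mode [15], and identical measurements with an unknown phase have been bounded to leading order in the reflectivity [16]. The Nair–Gu bound [17] holds for all entangled probes, but the protocols that reach it measure the signal and the ancilla jointly [18]. To our knowledge, the optimal heralded protocol in noise has not been determined.

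Here we determine it exactly. Our work is theoretical. The proofs use two existing tools, a crossing argument from the theory of private statistical tests [19] and the majorization theorem of Lieb and Solovej [20].

**We prove that one gate containing all the heralded photons is at least as good as any other photon-counting protocol with the same dose. Its advantage over classical light survives at every background level. For an opaque mask with no phase reference, the limit set by a single number state holds even for arbitrary measurements of the transmitted light.**

We consider one position of the scan. The transmission, including the detector efficiency, is either $\kappa_0$ or $\kappa_1=\kappa_0+\Delta$, with $\Delta>0$. We exclude the trivial pair $(0,1)$. A gate is a time-energy cell of the detector. Its count is the number of transmitted photons plus a background count $K$, which is Poisson distributed with mean $b>0$ and is drawn independently in each gate.

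A *counting protocol of dose $N$* uses finitely many gates and sends at most $N$ photons through the object, each of them once. The probes may be in any state, may be entangled with each other and with a quantum memory, and may depend on earlier counts. A *classical* protocol uses mixtures of coherent states whose mean photon numbers add up to at most $N$. We write $P_F$ and $P_D$ for the probabilities of deciding for $\kappa_1$ when the transmission is $\kappa_0$ and $\kappa_1$, respectively. The error probability is $P_e=(P_F+1-P_D)/2$.

The optimal protocol has two steps. First, $N$ photons are heralded and sent in a single gate. They need not occupy the same mode. Second, the count $Y$ is compared with a threshold, with a random decision allowed at the threshold itself. The count has the distribution

$$
P_i(y)=\sum_{k=0}^{\min(N,y)}\binom Nk\kappa_i^k(1-\kappa_i)^{N-k}\,\frac{e^{-b}b^{\,y-k}}{(y-k)!},\qquad i=0,1. \tag{1}
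$$

**Theorem 1.** *Fix $\kappa_0$. For every counting protocol of dose $N$, there is a threshold test on $Y$ with the same $P_F$ and at least the same $P_D$ for all $\kappa_1>\kappa_0$. In particular, the smallest possible error probability is*

$$
P_e=\tfrac12\sum_y\min\{P_0(y),P_1(y)\}. \tag{2}
$$

*Among classical protocols, the same holds for a single coherent pulse with mean photon number $N$. Both statements remain true if the Poisson background is replaced by any distribution that is positive and log-concave on $0,1,2,\dots$*

The proof is in Appendix I. For an image made of these decisions, the figures of merit of Ref. [4] are

$$
\mathrm{SNR}=\frac{P_D}{P_F},\qquad v=\frac{P_D-P_F}{P_D+P_F}. \tag{3}
$$

Theorem 1 shows that the single-gate protocol maximizes both the SNR and the visibility $v$ at any given dose and $P_D$. For $N=1$ it is the protocol of Ref. [4], with $\mathrm{SNR}\approx\kappa_1/b$ for an opaque mask and small $b$.

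For larger $N$ the gain is substantial. Let $\kappa_0=0$ and require at least $t\le N$ detections. As $b\to0$, the two protocols have the same $P_D$. However, $P_F\simeq\binom Ntb^t$ for $N$ separate gates, while $P_F\simeq b^t/t!$ for one gate. The SNR therefore increases by the factor $N!/(N-t)!$.

Next, we compare doses through the error exponent, $\lim_{N\to\infty}(-\ln P_e)/N$. The dose needed for a small target error is inversely proportional to this exponent. Define

$$
C=\sup_{0<s<1}(-\ln Q_s),\qquad Q_s=\kappa_0^s\kappa_1^{1-s}+(1-\kappa_0)^s(1-\kappa_1)^{1-s}, \tag{4}
$$

$$
C_{\rm cl}=\sup_{0<s<1}\left[s\kappa_0+(1-s)\kappa_1-\kappa_0^s\kappa_1^{1-s}\right]. \tag{5}
$$

These are the familiar noise-free exponents of number states and of coherent states with photon counting.

**Theorem 2.** *(a) For every $b$, the optimal exponent is $C$, the optimal classical exponent is $C_{\rm cl}$, and $C\ge-\ln(1-C_{\rm cl})>C_{\rm cl}$.*

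*(b) Every counting protocol with at most $n$ photons per gate obeys*

$$
P_e\ge\tfrac14\exp\!\left\{-N\,\frac{\Delta[1+(n-1)\Delta]}{b}\right\}. \tag{6}
$$

*(c) For every $C'<C$ there is a constant $c$, independent of $b$, $n$ and $N$, such that $N/n$ gates with $n$ heralded photons each give*

$$
P_e\le\tfrac12\exp\!\left[-N\left(C'-\frac{cb}{n}\right)\right]. \tag{7}
$$

The proof is in Appendix II. For an opaque mask with open transmission $\kappa$, we have $C=-\ln(1-\kappa)$ and $C_{\rm cl}=\kappa$. At $\kappa=0.9$, classical light thus needs 2.56 times the dose in the limit of small error, whatever the background. For a weak absorber and a perfect detector, $\kappa_0=1-\epsilon$ and $\kappa_1=1$, the ratio $C/C_{\rm cl}\simeq8/\epsilon$ is unbounded.

With one photon per gate, Eq. (6) limits the exponent to $\Delta/b$. The single-gate protocol therefore improves the exponent of the protocol of Ref. [4] by a factor of at least $bC/\Delta$. For an opaque mask with $b>1$, heralded single photons are worse than a classical pulse, however their counts are processed. Equations (6) and (7) together show that, in a strong background, a number of photons per gate proportional to $b$ is both necessary and sufficient for a quantum advantage.

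Table I shows that the improvement is already large at low doses. In the first row we chose $b$ so that the single-photon SNR is of order $10^3$, as in Ref. [4]. Single photons beat every classical counting protocol there, and the optimal protocol lowers their error by a further factor of at least 18. In the second row single photons lose to classical light, while the optimal protocol has an error about 1500 times smaller than the classical one.

**Table I:** Smallest error probability for an opaque mask with open transmission 0.9. The entries are evaluations of the formulas in Appendix II.

| $b$ | $N$ | One heralded photon per gate | Best classical protocol | Optimal protocol |
|---|---|---|---|---|
| $10^{-3}$ | 8 | $(1.1\text{–}1.2)\times10^{-5}$ | $8.7\times10^{-4}$ | $6.1\times10^{-7}$ |
| $1$ | 20 | $\ge1.3\times10^{-3}$ | $3.0\times10^{-4}$ | $2.0\times10^{-7}$ |

We now ask whether a better receiver could change the optimal probe. To answer this, we describe the background mode by mode, as thermal light with $N_B>0$ photons per mode at the receiver. The transmission is either 0 or $\kappa>0$. The light is sent in finitely many rounds, each with any finite number of modes. There is no phase reference, so each round acquires an independent, uniformly random overall phase.

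We call a protocol *heralded* if the probe of each round is in a state fixed by the classical record and is not entangled with anything outside that round. This includes every scheme in which the ancilla is measured separately, with a setting that does not depend on the returning signal. The modes within a round may be entangled. The receiver may store the transmitted light, measure it in any way and send classical feedback. Let

$$
q=\frac{N_B}{1+N_B},\qquad x=\frac{\kappa}{1+N_B},\qquad w(z)=\frac{\kappa(1-z)}{1+N_B(1-z)}. \tag{8}
$$

**Theorem 3.** *For every heralded protocol of dose $N$, a threshold test on the photon count of the single-mode number state $|N\rangle$ has the same $P_F$ and at least the same $P_D$. The optimal heralded and classical exponents are*

$$
E_H=\max_{\lambda>0}\frac{-\ln[1-w(q^\lambda)]}{1+\lambda},\qquad E_{\rm cl}=\max_{\lambda>0}\frac{w(q^\lambda)}{1+\lambda}. \tag{9}
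$$

*They satisfy*

$$
\frac{\kappa}{4N_B+2}\le E_{\rm cl}<E_H<-\ln(1-x),\qquad E_H\le\frac{\kappa}{4N_B(1-x)}. \tag{10}
$$

The proof is in Appendix III. The quantity $-\ln(1-x)$ is the Nair–Gu exponent, which quantum illumination reaches with high-dimensional Bell states and a joint measurement [18]. Heralding therefore lies strictly between classical illumination and quantum illumination at every noise level. As $N_B\to\infty$, it retains exactly one quarter of the Nair–Gu exponent. The analogy between the two protocols drawn in Ref. [4] thus does not extend to their optimal performance.

We note the scope of these results. The Poisson model is the limit in which a gate contains many modes with $N_B\ll1$. A gate of 250 ns and 500 eV contains about $3\times10^{10}$ temporal modes, and Theorems 1 and 2 apply at doses far below this number. Theorem 3 instead keeps $N_B$ fixed as $N$ grows, which is why its exponents depend on the noise. In both models the background is independent of the probe and of the object.

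False heralds do not remove the advantage. If each heralded photon is present with probability $p$, the transmissions become $p\kappa_i$ and the mean dose becomes $pN$. Since Eq. (5) is homogeneous in the transmissions, the exponent per incident photon is at least $-\ln(1-pC_{\rm cl})/p>C_{\rm cl}$. Photons whose ancilla is missed add to the dose and are not included in this estimate.

In conclusion, we have obtained the exact limit of quantum enhanced detection with photon counters in a background, and the exact limit of heralded detection of an opaque mask with arbitrary receivers and no phase reference. A single number state with a threshold test attains both limits, and it beats classical light at every noise level.

Finally, the protocol needs no quantum memory and no joint measurement, but it does need several heralded photons in one gate. Present x-ray sources, with thousands of detected pairs per hour [6], do not provide this. A bright pulsed pump, a number-resolving ancilla detector and a fast shutter would be required. Equations (6) and (7) tell how many photons per gate such a source must supply.

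## Appendix I: Optimality of a single gate

We prove Theorem 1 for a background distribution $p(y)$ that is positive and log-concave on $y\ge0$.

*Reduction to photon numbers.* Let $\Pi_n$ project onto $n$ incident photons in the modes of one gate. Loss followed by counting has the measurement operators

$$
\sum_n\binom nk\kappa^k(1-\kappa)^{n-k}\,\Pi_n .
$$

The detected light is destroyed. Hence we may measure $n$ before the object without changing the joint state of the count and all the remaining systems. Given all past values of $n$ and all past counts, the state of those systems does not depend on $\kappa$.

Every protocol is therefore simulated by a classical controller. In gate $i$ it chooses $n_i$ by a random rule that depends only on the past, and it observes $\mathrm{Bin}(n_i,\kappa)+K_i$. The dose condition is $\sum_in_i\le N$.

*The effect of one photon.* Define the threshold tests $\phi_t(y)=\min\{1,\max\{0,y-t\}\}$ and let $H(t)=\mathbb E\,\phi_t(K)$. The function $H$ is continuous, equals 1 for $t\le-1$, and decreases to $H(\infty)=0$. Also, $\mathbb E\,\phi_t(k+K)=H(t-k)$. Let

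$$
f(a)=\max\{\mathbb E\,\phi(K+1):\ 0\le\phi\le1,\ \mathbb E\,\phi(K)\le a\}.
$$

This function is concave and nondecreasing, and $f(a)\ge a$. By log-concavity, the likelihood ratio $p(y-1)/p(y)$, with $p(-1)=0$, is nondecreasing. The Neyman–Pearson lemma then gives

$$
f(H(t))=H(t-1). \tag{A1}
$$

Number the photons in the order in which they are sent. Draw independent Bernoulli($\kappa$) variables $\xi_1,\dots,\xi_N$ in advance, and let photon $j$ be transmitted when $\xi_j=1$. Let $A(\xi)$ be the probability of deciding for $\kappa_1$ given $\xi$. It does not depend on $\kappa$. If $\xi'$ is obtained from $\xi$ by changing $\xi_j$ from 0 to 1, we claim that

$$
A(\xi')\le f(A(\xi)). \tag{A2}
$$

To see this, condition on the history up to and including the choice of $n_i$ for the gate that contains photon $j$. This history has the same distribution for $\xi$ and $\xi'$. Given the history, the count in that gate is $d+K_i$ for $\xi$ and $d+1+K_i$ for $\xi'$, with $d$ fixed. The probability of finally deciding for $\kappa_1$ is the same function of this count in both cases, because all the other $\xi$ variables agree.

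The two conditional probabilities $a$ and $a'$ therefore obey $a'\le f(a)$. If photon $j$ is never sent, then $a'=a\le f(a)$. Averaging over histories and using the concavity of $f$ proves Eq. (A2).

Let $g(k)$ be the average of $A(\xi)$ over the strings with $k$ ones. Changing a uniformly chosen zero of such a random string produces a uniform string with $k+1$ ones. Using concavity again, we obtain

$$
g(k+1)\le f(g(k)). \tag{A3}
$$

The protocol decides for $\kappa_1$ with probability $\sum_k\beta_\kappa(k)g(k)$, where $\beta_\kappa$ is the $\mathrm{Bin}(N,\kappa)$ distribution.

*Comparison with a threshold.* This step adapts the argument of Ref. [19]. For the single-gate protocol with the test $\phi_t$, the corresponding sequence is $h(k)=H(t-k)$. By Eq. (A1), it satisfies Eq. (A3) with equality. By continuity we can choose $t\in[-1,\infty]$ such that

$$
\sum_k\beta_{\kappa_0}(k)\,[h(k)-g(k)]=0. \tag{A4}
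$$

The two protocols then have the same $P_F$. If $h(k)\ge g(k)$, then

$$
h(k+1)=f(h(k))\ge f(g(k))\ge g(k+1).
$$

Hence there is an index $k_*$ with $h<g$ for $k<k_*$ and $h\ge g$ for $k\ge k_*$.

If $\kappa_0=0$, Eq. (A4) gives $h(0)=g(0)$, so $h\ge g$ everywhere and we are done. Otherwise, $\ell(k)=\beta_{\kappa_1}(k)/\beta_{\kappa_0}(k)$ is nondecreasing for every $\kappa_1>\kappa_0$. Using Eq. (A4), the difference between the two detection probabilities is

$$
\sum_k\beta_{\kappa_0}(k)\,[h(k)-g(k)]\,[\ell(k)-\ell(k_*)]\ \ge\ 0,
$$

since every term is nonnegative. This proves the first statement. Equation (2) is the minimum error for the distributions in Eq. (1).

*Classical protocols.* Reveal to the controller the mean photon number $\mu_i$ of the coherent state used in gate $i$. Assign to the gates consecutive intervals of lengths $\mu_i$ inside $[0,N]$. The transmitted photons can be represented by a Poisson process of rate $\kappa$ on $[0,N]$, drawn in advance.

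Adding one point raises at most one count by one, so Eq. (A2) holds by the same proof. Given $k$ points, their positions are independent and uniform, so Eq. (A3) holds as well. Now $k$ is Poisson distributed with mean $\kappa N$, and this family also has a nondecreasing likelihood ratio. The comparison above applies unchanged, with $h$ describing a single coherent pulse. ∎

## Appendix II: Dose requirements

*Upper bound on the error.* Let $P_0$ and $P_1$ be the count distributions for a gate with $n$ photons. For $0<s<1$ and $\rho\ge1$, set $z_0=\rho^{1-s}$ and $z_1=\rho^{-s}$, so that $z_0^sz_1^{1-s}=1$. Hölder's inequality gives

$$
\sum_yP_0(y)^sP_1(y)^{1-s}\le\Big[\sum_yP_0(y)z_0^y\Big]^s\Big[\sum_yP_1(y)z_1^y\Big]^{1-s}=B^ne^{cb}, \tag{A5}
$$

where

$$
B=(1-\kappa_0+\kappa_0z_0)^s(1-\kappa_1+\kappa_1z_1)^{1-s},\qquad c=sz_0+(1-s)z_1-1.
$$

If $0<\kappa_0<\kappa_1<1$, substituting $\rho=\kappa_1(1-\kappa_0)/[\kappa_0(1-\kappa_1)]$ gives $B=Q_s$. If $\kappa_0=0$ or $\kappa_1=1$, then $B\to Q_s$ as $\rho\to\infty$. For any $C'<C$ we can therefore fix $s$ and a finite $\rho$ with $B\le e^{-C'}$. Applying $\min\{u,v\}\le u^sv^{1-s}$ to $N/n$ independent gates proves Eq. (7).

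*Optimal exponents.* Taking $n=N$ shows that the exponent is at least $C$. Conversely, removing the background cannot increase the error. Chernoff's theorem [21] for $N$ Bernoulli trials then bounds the exponent of Eq. (2) by $C$.

For the optimal classical protocol the count is Poisson distributed with mean $\mu_i=\kappa_iN+b$, and

$$
\sum_yP_0^sP_1^{1-s}=\exp\{-[s\mu_0+(1-s)\mu_1-\mu_0^s\mu_1^{1-s}]\}.
$$

Letting $N\to\infty$ at fixed $s$ shows that the exponent is at least $C_{\rm cl}$. Removing the background and applying Chernoff's theorem to $N$ Poisson variables gives the converse.

The inequality of arithmetic and geometric means gives $(1-\kappa_0)^s(1-\kappa_1)^{1-s}\le1-s\kappa_0-(1-s)\kappa_1$. Thus $1-Q_s$ is at least the bracket in Eq. (5), and $C\ge-\ln(1-C_{\rm cl})$. This exceeds $C_{\rm cl}$ because $C_{\rm cl}>0$.

The classical bound also covers fluctuating sources, such as thermal light, used without feedback and with *mean* dose $N$. For every $\delta>0$, the noise-free error at total intensity $\mu$ is at least a constant times $e^{-(C_{\rm cl}+\delta)\mu}$ for all $\mu\ge0$. Jensen's inequality carries this bound over to a random $\mu$.

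*A limited number of photons per gate.* Let $D$ denote the relative entropy. For an integer $a\ge0$, the likelihood ratio of $K+a$ to $K$ at the count $y$ is $y!/[(y-a)!\,b^a]\le(y/b)^a$. By Jensen's inequality,

$$
D(K+a\,\|\,K)\le a\ln(1+a/b)\le a^2/b.
$$

In a gate with $n_i\le n$ photons, couple the numbers of transmitted photons under the two hypotheses so that their difference is $a\sim\mathrm{Bin}(n_i,\Delta)$. The joint convexity of $D$ then gives

$$
D(P_1\|P_0)\le\frac{\mathbb E\,a^2}{b}\le\frac{n_i\Delta[1+(n-1)\Delta]}{b}.
$$

We apply the chain rule to the controller of Appendix I. The relative entropy of its whole record is at most $N\Delta[1+(n-1)\Delta]/b$. The Bretagnolle–Huber inequality, $P_e\ge\frac14e^{-D}$ [22], gives Eq. (6). ∎

*The entries of Table I.* The optimal entries follow from Eqs. (1) and (2), with the decisions $Y\ge2$ and $Y\ge10$. The classical entries use Poisson counts with means $b$ and $0.9N+b$, with the decisions $Y\ge1$ and $Y\ge7$.

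A protocol with at most one photon per gate can be simulated from $N$ independent single-photon gates. In the first row, the records with one count in exactly two gates and none elsewhere have total probabilities $2.78\times10^{-5}$ and $2.25\times10^{-5}$ under the two hypotheses. This gives the lower bound. Requiring at least three gates to fire gives the upper bound. In the second row we use $P_e\ge\frac14F^{2N}$ [22], where $F=\sum_y\sqrt{P_0(y)P_1(y)}\approx0.878$ for one gate.

## Appendix III: Arbitrary receivers

*The channel.* Put $G=1+N_B$. The thermal channel equals a loss channel of transmission $x$ followed by a quantum-limited amplifier of gain $G$ [17]. In each mode the amplifier has the Kraus operators $\sqrt{q^r/r!}\;a^{\dagger r}G^{-(\hat n+1)/2}$, with $r=0,1,\dots$ [23].

The random phase removes all coherence between different total photon numbers of a probe. Revealing that number to the protocol can only help. We may thus assume that each probe has a definite photon number $n$.

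For $M$ modes, the loss turns such a probe $\psi$ into $\sum_k\beta(k)\gamma_k$. Here $\beta$ is the $\mathrm{Bin}(n,x)$ distribution and $\gamma_k$ is a normalized $k$-photon state. Define

$$
\mathcal T^r(\gamma)=\sum_{i_1,\dots,i_r}a^\dagger_{i_1}\cdots a^\dagger_{i_r}\,\gamma\,a_{i_r}\cdots a_{i_1}.
$$

The two output states are block diagonal in the received photon number $m$, with the blocks

$$
\rho_0^{(m)}=G^{-M}q^m\,I,\qquad \rho_1^{(m)}=G^{-M}q^m\sum_{k\le\min(m,n)}\frac{\beta(k)}{N_B^k}\,\frac{\mathcal T^{m-k}(\gamma_k)}{(m-k)!}. \tag{A6}
$$

In particular, $\rho_0$ and $\rho_1$ commute.

*One round.* We use the following theorem of Lieb and Solovej [20]. For every normalized $k$-photon state $\gamma$ of $M$ modes and every $r$, the eigenvalues of $\mathcal T^r(\gamma)$ are majorized by those of $\mathcal T^r(|k,0,\dots,0\rangle\langle k,0,\dots,0|)$.

A direct expansion shows that the latter operator equals $r!\binom{\hat n_1}{k}$ on the $(k+r)$-photon space, where $\hat n_1$ counts the photons in the first mode. For the probe $|n,0,\dots,0\rangle$, all the terms of Eq. (A6) are therefore nondecreasing functions of the same operator $\hat n_1$.

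The sum of the $j$ largest eigenvalues is subadditive in general, and it is additive for these similarly ordered terms. Hence each block of the number-state output majorizes the corresponding block for any other $n$-photon probe. The number-state output is $\rho_0L_n(\hat n_1)$, with the nondecreasing likelihood ratio

$$
L_n(y)=\sum_k\beta(k)\binom yk N_B^{-k}. \tag{A7}
$$

For weights $u,v\ge0$, let $R_\psi(u,v)$ be the minimum of $uP_F+v(1-P_D)$ over all measurements. Since the outputs commute,

$$
R_\psi(u,v)=\sum_m\ \sum_{\nu\in\mathrm{spec}\,\rho_1^{(m)}}\min\{uG^{-M}q^m,\ v\nu\},
$$

where the eigenvalues are counted with multiplicity. The summand is concave in $\nu$, so majorization gives

$$
R_\psi(u,v)\ge r_n(u,v)\equiv\sum_y(1-q)q^y\min\{u,\ vL_n(y)\}. \tag{A8}
$$

The right-hand side is the value for $|n\rangle$ with photon counting.

*Feedback and memory.* We show by induction on the number of rounds that every heralded protocol of dose $N$ obeys

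$$
uP_F+v(1-P_D)\ge r_N(u,v). \tag{A9}
$$

With no rounds, the left-hand side is at least $\min\{u,v\}\ge r_N(u,v)$.

Otherwise, condition on the first probe $\psi$, which has $n$ photons. Measure its output in the common eigenbasis of $\rho_0$ and $\rho_1$, and hand the resulting eigenvector to the receiver. This changes nothing under either hypothesis. Let the outcome $\omega$ have the probabilities $p_0(\omega)$ and $p_1(\omega)$.

Given $\omega$, the memory of the receiver is independent of the hypothesis. What remains is a heralded protocol with fewer rounds and dose $N-n$. By induction, the weighted error is at least

$$
\sum_\omega r_{N-n}\big(up_0(\omega),\,vp_1(\omega)\big)=R_{\psi\otimes|N-n\rangle}(u,v)\ge r_N(u,v).
$$

The last step is Eq. (A8) for an $N$-photon probe of $M+1$ modes. This proves Eq. (A9).

A threshold test with threshold $y_*$ attains $r_N(u,v)$ when $u/v=L_N(y_*)$. Comparing it with a protocol of the same $P_F$ proves the first statement of Theorem 3.

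For classical light, a passive transformation, which commutes with the channel, moves a coherent probe into one mode. Its phase-averaged output is diagonal in the photon number. The outputs of two pulses with intensities $\mu$ and $N-\mu$ and independent phases can be produced from the output of one pulse of intensity $N$, using a beam splitter, a thermal mode and an extra random phase. The same induction then shows that one coherent pulse with photon counting is the classical optimum. Its likelihood ratio is Eq. (A7) with a Poisson distribution $\beta$ of mean $xN$.

*The exponents.* With zero transmission the count obeys $P(Y\ge t)=q^t$ for integer $t\ge0$. If $k$ photons enter the amplifier, the count has the generating function

$$
\frac{1-q}{1-qz}\left[\frac{(1-q)z}{1-qz}\right]^k .
$$

Averaging over $k$ shows that, with transmission $\kappa$, the count can be written as $Y=Y_0+X_1+\dots+X_N$. Here $Y_0$ is geometric and the $X_i$ are independent and identically distributed, with $\mathbb E\,z^{X_i}=e^{-\Lambda(z)}$. We have $\Lambda=-\ln(1-w)$ for the number state and $\Lambda=w$ for the coherent pulse. Let

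$$
\theta=\max_{0<z<1}\frac{\Lambda(z)}{\ln[1/(qz)]}. \tag{A10}
$$

The maximum is attained, since the ratio is positive and vanishes at both ends of the interval.

For the test $Y\ge\theta N$ we have $P_F\le q^{\theta N}$. At the maximizing $z$, Markov's inequality gives $1-P_D\le z^{-\theta N}e^{-N\Lambda(z)}=q^{\theta N}$.

Conversely, the minimum error is attained by a test $Y\ge t$ with integer $t$. If $t\le\theta N$, then $P_F\ge q^{\theta N}$. If $t>\theta N$, Cramér's theorem [21] gives

$$
1-P_D\ge(1-q)\,P\Big(\sum_iX_i\le\theta N\Big)=e^{-NI+o(N)},\qquad I=\sup_{0<z\le1}[\theta\ln z+\Lambda(z)].
$$

By Eq. (A10), $I\le\theta\ln(1/q)$. The exponent is therefore exactly $\theta\ln(1/q)$, and the substitution $z=q^\lambda$ gives Eq. (9).

It remains to prove Eq. (10). The choice $\lambda=1$ gives $E_{\rm cl}\ge\kappa/(4N_B+2)$. The two strict inequalities follow from $w<-\ln(1-w)<-\ln(1-x)$ for $0<z<1$, since the maxima in Eq. (9) are attained.

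Lastly, $1-q^\lambda\le\lambda\ln(1+1/N_B)\le\lambda/N_B$ implies $w(q^\lambda)\le(\kappa/N_B)\,\lambda/(1+\lambda)$. Combining this with $-\ln(1-w)\le w/(1-x)$ and $\lambda/(1+\lambda)^2\le1/4$ gives the upper bound on $E_H$. ∎
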